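\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\providecommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}{Problem}

\begin{document}
\title{Carpenter's Theorem relative to a given projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

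\keywords{diagonals of projections, the Carpenter theorem, essential codimension, Schatten classes, recurrence, Parseval frames}
\subjclass[2020]{Primary: 47B15, 42C15, Secondary: 47B10, 47A53, 60J45}

\begin{abstract}
Let $P$ be any projection on a real or complex $\ell^2$ space. For $2\le r\le\infty$ we characterize the diagonals of the projections that differ from $P$ by an operator in the Schatten class $\Sch_r$. For $r=2$ the answer consists of an energy inequality and an integrality condition. The latter is present exactly when the random walk with conductances $|P_{ij}|^2$ is recurrent, and Kadison's integer is the case of a diagonal $P$. For $r>2$ there is no integrality condition unless $P$ is diagonal modulo $\Sch_r$. As a consequence we determine the norms of the Parseval frames that are quadratically close to a given one.
\end{abstract}

\maketitle

\section{Kadison's theorem and its relative form}

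Let $I$ be a countably infinite set and let $\{e_i\}$ be the standard basis of $\Hil=\ell^2(I)$, over the real or the complex numbers. All projections are orthogonal. Their diagonals were determined by Kadison \cite{k1,k2}.

\begin{thm}[Kadison]\label{Kadison}
For $d\in[0,1]^I$ let $a=\sum_{d_i<1/2}d_i$ and $b=\sum_{d_i\ge1/2}(1-d_i)$. Then $d$ is the diagonal of a projection precisely when $a+b=\infty$, or $a+b<\infty$ and $a-b\in\Z$.
\end{thm}

The existence half is known as Carpenter's Theorem. Bownik and Jasper \cite{bj} proved it constructively and over both fields. The measurable selector they asked for was found in \cite{bs}, and the theory has since been extended to general self-adjoint operators \cite{bj1,bj2,bj3}. The integer $a-b$ was explained by Arveson \cite{a} and by Kaftal and Loreaux \cite{kl}. If $a+b<\infty$, then the projection is a Hilbert--Schmidt perturbation of a diagonal projection, and $a-b$ is the essential codimension of the pair.

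Thus the integer appears in just those classes of projections modulo Hilbert--Schmidt operators that contain a diagonal projection. When $a+b=\infty$, Theorem \ref{Kadison} does not say in which classes the diagonal $d$ can be found. This paper answers that question. We fix an arbitrary projection $P$, with entries $P_{ij}$ and diagonal $p$, and we ask which diagonals can be reached by a small perturbation of $P$. It turns out that Kadison's obstruction persists for many projections that are far from diagonal, and that a random walk decides for which.

We write $\Sch_r$ for the Schatten class with norm $\norm{\cdot}_r$, where $\Sch_\infty$ is the ideal of compact operators. Bounded sequences are identified with diagonal operators. For a real sequence $h$ we have
\begin{equation}\label{energy}
\norm{[P,h]}_2^2=\sum_{i,j\in I}|P_{ij}|^2(h_i-h_j)^2 .
\end{equation}

\begin{defn}\label{rec}
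A projection $P$ is \emph{recurrent} if there are finitely supported $h^{(n)}\in[0,1]^I$ such that $h^{(n)}\to1$ pointwise and $\norm{[P,h^{(n)}]}_2\to0$. Otherwise $P$ is \emph{transient}.
\end{defn}

Since $\sum_j|P_{ij}|^2=p_i$, the numbers $|P_{ij}|^2/p_i$ are the transition probabilities of a reversible Markov chain on $\{i:p_i>0\}$. By Dirichlet's principle \cite[Chapter 2]{lp}, $P$ is recurrent exactly when every state of this chain is. Our proofs use only the definition. Below, $[Q:P]$ is the essential codimension, which is recalled in Section 2.

\begin{thm}\label{main}
Let $P$ be a projection with diagonal $p$, and let $d\in[0,1]^I$. There is a projection $Q$ with diagonal $d$ and $Q-P\in\Sch_2$ if and only if there is a constant $C$ such that
\begin{equation}\label{ineq}
\bigg|\sum_{i\in I}h_i(d_i-p_i)\bigg|\le C\big(\norm{h}_\infty+\norm{[P,h]}_2\big)
\quad\text{for all finitely supported real }h,
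\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(i)] $P$ is recurrent and $\kappa=\lim_{n\to\infty}\sum_{i}h^{(n)}_i(d_i-p_i)$ is an integer,
\item[(ii)] $P$ is transient.
\end{enumerate}
For recurrent $P$, condition \eqref{ineq} implies that $\kappa$ exists and does not depend on the choice of $h^{(n)}$ in Definition \ref{rec}. In case {\rm(i)} every such $Q$ has $[Q:P]=\kappa$. In case {\rm(ii)} the integer $[Q:P]$ can be prescribed at will.
\end{thm}

If $P$ is diagonal, then \eqref{ineq} says that $d-p\in\ell^1$, and (i) is Kadison's condition. In Section 6 we will see that the projection onto a band of frequencies in $\ell^2(\Z)$ is recurrent, whereas the projection onto a square of frequencies in $\ell^2(\Z^2)$ is transient.

For larger Schatten classes the picture is different. A \emph{positive contraction} is an operator $K$ with $0\le K\le1$. When $r=\infty$ we read $\Sch_{r/2}$ as $\Sch_\infty$ and $\ell^{r/2}$ as $c_0$.

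\begin{thm}\label{large}
Let $2<r\le\infty$, let $P$ be a projection, and let $d\in[0,1]^I$.
\begin{enumerate}
\item[(i)] Suppose that $P-R\notin\Sch_r$ for every diagonal projection $R$. Then $d$ is the diagonal of a projection in $P+\Sch_r$ if and only if it is the diagonal of a positive contraction $K\in P+\Sch_r$ with $K-K^2\in\Sch_{r/2}$. Such a $K$ exists whenever \eqref{ineq} holds.
\item[(ii)] Suppose that $P-R\in\Sch_r$ for a diagonal projection $R$ with diagonal $\rho$. Put $a'=\sum_{\rho_i=0}d_i$ and $b'=\sum_{\rho_i=1}(1-d_i)$. Then $d$ is the diagonal of a projection in $P+\Sch_r$ if and only if $d-\rho\in\ell^{r/2}$ and either $a'=b'=\infty$, or $a',b'<\infty$ and $a'-b'\in\Z$.
\end{enumerate}
\end{thm}

The contractions in (i) form a convex set, by \eqref{corner} below, and hence so do the diagonals. For $r=\infty$, part (i) says that a positive contraction in $P+\Sch_\infty$ can always be replaced by a projection in $P+\Sch_\infty$ with the same diagonal.

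A family $\{f_i\}_{i\in I}$ is a \emph{Parseval frame} if the map $f\mapsto\{\langle f,f_i\rangle\}$ is an isometry into $\ell^2(I)$. Its Gram matrix is then a projection with diagonal $\{\norm{f_i}^2\}$.

\begin{cor}\label{frames}
Let $\{f_i\}_{i\in I}$ be a Parseval frame with Gram matrix $P$, and let $d\in[0,1]^I$. The same space has a Parseval frame $\{g_i\}$ with $\norm{g_i}^2=d_i$ and $\sum_i\norm{f_i-g_i}^2<\infty$ if and only if \eqref{ineq} holds and either $P$ is transient, or $P$ is recurrent and $\kappa=0$.
\end{cor}

This settles an infinite dimensional form of the Paulsen problem, and Corollary \ref{dist} adds a two-sided estimate of the distance. For the finite dimensional problem see \cite{kllr,hm} and the recent optimal bound in \cite{opt}. Our method needs infinitely many dimensions and does not use those results. Quadratically close Parseval frames without prescribed norms were studied in \cite{fpt,ch}.

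Several other strands of earlier work are related to ours. Diagonals in restricted unitary orbits were considered by Neumann \cite{n} and Loreaux \cite{l} for reference operators that are diagonal. The linearization of the diagonal map at a finite projection is described in \cite[Section 6]{gklnt}. Half of the quantity \eqref{energy} is the variance of a linear statistic of the determinantal process with kernel $P$, so that Definition \ref{rec} is essentially the criterion for number rigidity of Ghosh and Peres \cite{gp}. Canc\`es and Lewin \cite{cl} found, in a model of three dimensional crystals, that the total displaced charge can differ from the relative trace of the perturbation; case (ii) of Theorem \ref{main} reflects the same phenomenon. Our constructions use rotations in planes, as in \cite{bj}, and weakly null sequences of auxiliary vectors, as in \cite{mt}.

Section 2 collects preliminary facts. The key step is in Section 3. There we find nearly orthogonal vectors, one almost in the range of $P$ and one almost in its kernel, whose contributions to the diagonal cancel after a small rotation. Such pairs can replace the extra dimensions needed to dilate a contraction to a projection. Theorem \ref{main} is proved in Section 4 and Theorem \ref{large} in Section 5. Section 6 gives examples and a problem.

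\section{Preliminary results}

Let $E(A)=\{\langle Ae_i,e_i\rangle\}_{i\in I}$ denote the diagonal of an operator $A$. Recall that $\norm{E(A)}_r\le\norm{A}_r$ for $r\ge1$, and that $E(A)$ has sum $\tr A$ when $A\in\Sch_1$. We write $K^\perp=1-K$ for every positive contraction $K$, and $u\otimes v$ for the operator $f\mapsto\langle f,v\rangle u$. The vector $|u|$ has coordinates $|u_i|$. Thus $E(u\otimes u)=|u|^2$ and $\norm{E(u\otimes v)}_1=\langle|u|,|v|\rangle$. If $u_n\to0$ weakly, then also $|u_n|\to0$ weakly. An operator on a subspace of $\Hil$ is extended by zero when we take its diagonal.

For a projection $P$ and a positive contraction $K$, expanding both sides gives
\begin{equation}\label{corner}
(K-P)^2+(K-K^2)=P^\perp KP^\perp+PK^\perp P .
\end{equation}
All four terms are positive. If $Q$ and $P$ are projections with $Q-P\in\Sch_2$, we may therefore define
\[
[Q:P]=\tr(P^\perp QP^\perp)-\tr(PQ^\perp P)=\norm{(Q-P)P^\perp}_2^2-\norm{(Q-P)P}_2^2 .
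\]
This number depends continuously on $Q-P\in\Sch_2$, and it equals $\tr(Q-P)$ if $Q-P\in\Sch_1$. It is known \cite{ass,a,kl} that
\begin{equation}\label{index}
[Q:P]=\dim(\ran Q\cap\ker P)-\dim(\ran P\cap\ker Q)\in\Z,
\end{equation}
and that $[Q:P]=[Q:P']+[P':P]$ for every projection $P'\in P+\Sch_2$. For a diagonal projection $R$ with diagonal $\rho$ and a projection $Q$ with diagonal $d$, these formulas give
\begin{equation}\label{diagcase}
\norm{Q-R}_2^2=\sum_i|d_i-\rho_i|,\qquad\text{and}\qquad [Q:R]=\sum_i(d_i-\rho_i)\ \text{ if }Q-R\in\Sch_2.
\end{equation}

\begin{lem}\label{rot}
Let $K$ be a positive contraction and let $W\in\Sch_2$ be skew-adjoint. Then $\norm{e^WKe^{-W}-K}_2\le2\norm W_2$ and
\[
e^WKe^{-W}=K+[W,K]+Y,\qquad \norm Y_1\le2\norm W_2^2,\quad\tr Y=0 .
\]
\end{lem}

\begin{proof}
The derivative of $e^{tW}Ke^{-tW}$ is $e^{tW}[W,K]e^{-tW}$, which gives the first bound. By Taylor's formula $Y=\int_0^1(1-t)e^{tW}[W,[W,K]]e^{-tW}dt$. Here $[W,[W,K]]$ is a commutator of two Hilbert--Schmidt operators. It has trace zero and trace norm at most $4\norm W_2^2$.
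\end{proof}

Any diagonal can be reached if we settle for a contraction.

\begin{lem}\label{scale}
Let $P$ be a projection with diagonal $p$, let $d\in[0,1]^I$, and put $x=d-p$. There is a positive contraction $K$ with $E(K)=d$ and
\begin{equation}\label{gamma}
\norm{K-P}_2^2+\tr(K-K^2)=\tr(P^\perp KP^\perp)+\tr(PK^\perp P)\le5\norm x_1 ,
\end{equation}
such that the range of $K-P$ lies in the closed span of $\{Pe_i,P^\perp e_i:x_i\ne0\}$.
\end{lem}

\begin{proof}
Let $S_i=(d_i/p_i)^{1/2}$ if $x_i<0$, and $S_i=1$ otherwise. Let $T_i=((1-d_i)/(1-p_i))^{1/2}$ if $x_i>0$, and $T_i=1$ otherwise. Put $G=ST=S+T-1$ and
\begin{equation}\label{Kdef}
K=GPG+(1-T^2),\qquad\text{so that}\qquad K^\perp=GP^\perp G+(1-S^2).
\end{equation}
Then $0\le K\le 1$ and $E(K)=d$. The claim about the range follows from $GPG-P=(G-1)PG+P(G-1)$. Let $x_+$ and $x_-$ be the positive and negative parts of $x$. By \eqref{Kdef},
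\[
\tr(P^\perp KP^\perp)=\norm{PGP^\perp}_2^2+\norm{x_+}_1,\qquad
\tr(PK^\perp P)=\norm{PGP^\perp}_2^2+\norm{x_-}_1 .
\]
We have $\norm{P(S-1)}_2^2=\sum_ip_i(1-S_i)^2\le\sum_ip_i(1-S_i^2)=\norm{x_-}_1$, and likewise $\norm{(T-1)P^\perp}_2^2\le\norm{x_+}_1$. Since $PGP^\perp=P(S-1)P^\perp+P(T-1)P^\perp$, we get $\norm{PGP^\perp}_2^2\le2\norm x_1$. Together with \eqref{corner} this proves \eqref{gamma}.
\end{proof}

\begin{lem}\label{comm}
Let $2\le r\le\infty$. If $P,R$ are projections, $P-R$ is compact, and $[P,R]\in\Sch_r$, then $P-R\in\Sch_r$.
\end{lem}

\begin{proof}
The positive contraction $A=RP^\perp R$ is compact, and $A-A^2=|R^\perp PR|^2\in\Sch_{r/2}$. Only finitely many eigenvalues of $A$ exceed $1/2$, so $A\in\Sch_{r/2}$. In the same way $R^\perp PR^\perp\in\Sch_{r/2}$. Now use \eqref{corner}.
\end{proof}

\begin{defn}
A positive contraction $K$ is \emph{split} if there is a diagonal projection $R$ such that $K-R$ is compact and $[K,R]\in\Sch_2$.
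\end{defn}

This property is unaffected by Hilbert--Schmidt perturbations. By Lemma \ref{comm} and \eqref{diagcase}, a projection with diagonal $p$ is split if and only if $\sum_ip_i(1-p_i)<\infty$.

We end the section with the dual form of \eqref{ineq}.

\begin{lem}\label{dual}
Condition \eqref{ineq} holds if and only if
\begin{equation}\label{dec}
d-p=x+E([W,P])\qquad\text{with }x\in\ell^1(I)\text{ real and }W\in\Sch_2\text{ skew-adjoint}.
\end{equation}
Suppose that it holds. If $P$ is recurrent, then $\kappa$ exists and equals $\sum_ix_i$ for every decomposition \eqref{dec}. If $P$ is transient, then every real number occurs as $\sum_ix_i$ in some decomposition.
\end{lem}

\begin{proof}
For finitely supported real $h$ the operator $[P,h]$ is skew-adjoint, and
\[
\sum_ih_iE([W,P])_i=\tr(h[W,P])=\tr(W[P,h]).
\]
So \eqref{dec} implies \eqref{ineq}, and for recurrent $P$ it gives $\sum_ih_i^{(n)}(d_i-p_i)\to\sum_ix_i$. Conversely, map $h$ to the pair $(h,[P,h])$ in the direct sum of $c_0(I)$ and the real Hilbert space of skew-adjoint Hilbert--Schmidt operators. By \eqref{ineq} and the Hahn--Banach theorem, $h\mapsto\sum_ih_i(d_i-p_i)$ is the restriction of a bounded functional on this direct sum. That is \eqref{dec}.

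Let $P$ be transient. We claim that there are $i\in I$ and $C$ with $|h_i|\le C\norm{[P,h]}_2$ for all finitely supported real $h$. If not, then for each $i$ there is such an $h$ with $h_i=1$ and with arbitrarily small energy \eqref{energy}. Truncating $h$ to $[0,1]$ does not increase the energy, and the energy of a maximum of finitely many sequences is at most the sum of their energies. Hence $P$ would be recurrent. This proves the claim, and the Hahn--Banach theorem gives a skew-adjoint $W'\in\Sch_2$ with $e_i=E([W',P])$. For any real $c$ we may now replace $(x,W)$ by $(x+ce_i,W-cW')$.
\end{proof}

\section{The exchange procedure}

Throughout this section $K$ is a positive contraction that is not split and for which $K-K^2$ is compact. We use the following theorem of Johnson and Parrott \cite{jp}: an operator that commutes with all bounded diagonal operators modulo compact operators is a compact perturbation of a diagonal operator. For a real space we apply it to the complexification and take real parts.

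\begin{lem}\label{twins}
There are unit vectors $u_n,v_n$ tending weakly to $0$, and skew-adjoint operators $W_n$ of finite rank, such that
\[
\norm{K^\perp u_n}+\norm{Kv_n}+\norm{W_n}_2+\big\||v_n|^2-|u_n|^2-E([W_n,K])\big\|_1\to0 .
\]
\end{lem}

\begin{proof}
\textbf{Case 1:} $K$ is not a compact perturbation of a diagonal operator. Then $[K,s]$ is not compact for some bounded real sequence $s$. The operator $A=K^\perp sK$ is not compact either, because $A-A^*=[s,K]$. Choose $\sigma>0$ with $\sigma^2$ in the essential spectrum of $A^*A$, and weakly null unit vectors $u_n'$ with $(A^*A-\sigma^2)u'_n\to0$. The vectors $v_n'=Au_n'/\norm{Au_n'}$ are weakly null, and
\[
Au_n'-\sigma v_n'\to0,\qquad A^*v_n'-\sigma u_n'\to0 .
\]
Since $KA$ and $K^\perp A^*$ are compact, we also have $Kv_n'\to0$ and $K^\perp u_n'\to0$.

Put $Z_n=u_n'\otimes v_n'$ and $B_n=[Z_n,s]$. Write $\approx$ for equality up to terms that tend to $0$ in the norm $\norm{\cdot}_1$. Then $KZ_n\approx Z_n$ and $Z_nK\approx0$, so that
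\[
[K,B_n]\approx Z_ns-KsZ_n-Z_nsK .
\]
Using $E(Z_ns)=E(sZ_n)$ we obtain
\[
E([K,B_n])\approx E(K^\perp sZ_n-Z_nsK)\approx E(AZ_n-Z_nA)\approx\sigma\big(|v_n'|^2-|u_n'|^2\big).
\]
Taking real parts, the skew-adjoint operators $W_n'=(B_n^*-B_n)/(2\sigma)$ satisfy
\begin{equation}\label{pre}
E([W_n',K])\approx|v_n'|^2-|u_n'|^2 .
\end{equation}

These operators need not be small, so we average. Fix $N\in\N$. For $n_1<\dots<n_N$ let
\[
u=\frac1{\sqrt N}\sum_{k=1}^Nu'_{n_k},\qquad v=\frac1{\sqrt N}\sum_{k=1}^Nv'_{n_k},\qquad W=\frac1N\sum_{k=1}^NW'_{n_k}.
\]
Let $n_1\to\infty$, and choose each later index so large that $\langle|u'_{n_k}|,|u'_{n_l}|\rangle\to0$ and $\langle|v'_{n_k}|,|v'_{n_l}|\rangle\to0$ for $k\ne l$. Then $u$ and $v$ tend weakly to $0$, their norms tend to $1$, and $K^\perp u,Kv\to0$. Moreover, $|u|^2\approx N^{-1}\sum_k|u'_{n_k}|^2$, and similarly for $v$. Thus \eqref{pre} gives $E([W,K])\approx|v|^2-|u|^2$. Finally,
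\[
\norm W_2\le\frac{2\norm s_\infty}{\sigma N}\bigg\|\sum_{k=1}^NZ_{n_k}\bigg\|_2\longrightarrow\frac{2\norm s_\infty}{\sigma\sqrt N}.
\]
It remains to normalize $u$ and $v$, let $N\to\infty$, and pass to a diagonal sequence.

\textbf{Case 2:} $K-h$ is compact for a bounded sequence $h$, which we may take to be real. Then $h-h^2\in c_0$. So $K-R$ is compact, where $R$ is the diagonal projection supported on $I_1=\{i:h_i\ge1/2\}$. Let $I_0=I\setminus I_1$. As $K$ is not split,
\[
\sum_{i\in I_1,\ j\in I_0}|K_{ij}|^2=\infty .
\]
Every row and column of $K$ is square summable. After enumerating $I$, we can therefore find finite sets $F_n\subset I_1\times I_0$ that involve none of the first $n$ indices and satisfy $\tau_n=\sum_{(i,j)\in F_n}|K_{ij}|^2\ge n$. Define unit vectors $u_n\in\ell^2(I_1)$ and $v_n\in\ell^2(I_0)$ with nonnegative coordinates by
\[
u_n(i)^2=\frac1{\tau_n}\sum_{j:(i,j)\in F_n}|K_{ij}|^2,\qquad v_n(j)^2=\frac1{\tau_n}\sum_{i:(i,j)\in F_n}|K_{ij}|^2 .
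\]
They are weakly null. Hence $K^\perp u_n=(R-K)u_n\to0$ and $Kv_n=(K-R)v_n\to0$. Let $W_n$ have the entries
\[
(W_n)_{ji}=\frac{K_{ji}}{2\tau_n},\qquad (W_n)_{ij}=-\frac{K_{ij}}{2\tau_n}\qquad\text{for }(i,j)\in F_n,
\]
and zeros elsewhere. Then $W_n$ is skew-adjoint, $\norm{W_n}_2^2=1/(2\tau_n)$, and $E([W_n,K])=|v_n|^2-|u_n|^2$.
\end{proof}

The next result lets us add finitely many dimensions to $\Hil$, modify $K$ with their help, and then remove them again. This is possible provided that they come in pairs, and that one member of each pair gains what the other loses.

\begin{thm}\label{exch}
Let $\cN\subset\Hil$ be a finite dimensional subspace that reduces $K$. Let
\[
\cM=\cN\oplus\lspan\{f_1,\dots,f_m\}\oplus\lspan\{g_1,\dots,g_m\},
\]
where the $f_k$ and $g_k$ are new orthonormal vectors. Suppose that $L$ is a positive contraction on $\cM$ with
\begin{equation}\label{balance}
\langle Lf_k,f_k\rangle=\langle L^\perp g_k,g_k\rangle,\qquad\langle Lf_k,g_k\rangle=0,\qquad k=1,\dots,m.
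\end{equation}
Let $L_\cN$ be the compression of $L$ to $\cN$, and put $\Delta=L-(K|_\cN\oplus0\oplus1)$. Then for $2\le r\le\infty$ and $\eps>0$ there is a positive contraction $K'$ on $\Hil$ with $K'-K\in\Sch_1$ such that
\begin{align}
\norm{E(K'-K)-E(L_\cN-K|_\cN)}_1&<\eps,\label{ex1}\\
\norm{K'-K}_r&\le\norm\Delta_r+\eps,\label{ex2}\\
\norm{K'-K'^2}_{r/2}&\le\norm{L-L^2}_{r/2}+\norm{(K-K^2)|_{\cN^\perp}}_{r/2}+\eps .\label{ex3}
\end{align}
Every eigenvalue of $L$ is an eigenvalue of $K'$. If $K$ and $L$ are projections, then so is $K'$.
\end{thm}

\begin{proof}
Let $P$ be the spectral projection of $K$ for $[1/2,1]$. Then $K-P$ is compact and $\cN$ reduces $P$. Fix an orthonormal basis of $\cN$ and $0<\delta<1$. Below, $O(\delta)$ denotes a quantity bounded by $\delta$ times a constant that depends only on $\dim\cM$.

For $k=1,\dots,m$ in turn we choose unit vectors $u_k\in\ran P$ and $v_k\in\ker P$, orthogonal to $\cN$ and to all vectors chosen before, and a skew-adjoint $W_k$ of finite rank, such that:
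\begin{enumerate}
\item[(a)] $\norm{K^\perp u_k}+\norm{Kv_k}+\norm{W_k}_2+\big\||v_k|^2-|u_k|^2-E([W_k,K])\big\|_1<\delta$,
\item[(b)] $\langle|u_k|,|w|\rangle<\delta$ and $\langle|v_k|,|w|\rangle<\delta$ whenever $w$ is a basis vector of $\cN$ or one of the vectors $u_l,v_l$ with $l<k$.
\end{enumerate}
To do so, take a late term of the sequences in Lemma \ref{twins}, project the two vectors onto the required subspaces, and normalize. As the sequences are weakly null, this changes the vectors by an arbitrarily small amount in norm.

Let $J:\cM\to\Hil$ be the isometry that fixes $\cN$ and sends $f_k$ to $v_k$ and $g_k$ to $u_k$. Let $\Pi$ be the projection onto the span of all $u_k$ and $v_k$. Define
\[
K_0=\Pi^\perp K\Pi^\perp+\sum_{k=1}^mu_k\otimes u_k,\qquad K_1=K_0+J\Delta J^* .
\]
By (a) we have $\norm{K\Pi-\sum_ku_k\otimes u_k}_1=O(\delta)$. Hence $\norm{\Pi^\perp K\Pi}_1=O(\delta)$ and $\norm{K_0-K}_1=O(\delta)$.

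The operator $K_1$ is the direct sum of a copy of $L$, acting on $J\cM$, and of the compression $\Theta K\Theta$, where $\Theta$ projects onto $(J\cM)^\perp$. In particular it is a positive contraction. Since $\cN$ reduces $K$,
\[
\Theta K\Theta-(\Theta K\Theta)^2=\Theta(K-K^2)\Theta+\Theta K\Pi K\Theta .
\]
The last term has trace norm $O(\delta)$, and it vanishes if $K=P$. So \eqref{ex3} and the last two assertions of the theorem hold for every operator unitarily equivalent to $K_1$, once $\delta$ is small.

Put $t_k=\langle Lf_k,f_k\rangle$. Expand $\Delta$ in the chosen basis of $\cM$; its entries have modulus at most $1$. The block on $\cN$ is $L_\cN-K|_\cN$. By \eqref{balance}, the block on $\lspan\{f_k,g_k\}$ is diagonal with entries $t_k$ and $-t_k$. By (b), each remaining entry contributes less than $\delta$ to the $\ell^1$ norm of $E(J\Delta J^*)$. Thus, with an error $O(\delta)$ in $\ell^1$,
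\[
E(K_1-K)=E(L_\cN-K|_\cN)+\sum_{k=1}^mt_k\big(|v_k|^2-|u_k|^2\big)+O(\delta).
\]
Let $W=-\sum_kt_kW_k$ and $K'=e^WK_1e^{-W}$. Then $K'-K\in\Sch_1$ because $W$ has finite rank, and $\norm W_2=O(\delta)$. By Lemma \ref{rot},
\[
K'=K_1+[W,K]+[W,K_1-K]+Y,\qquad\norm Y_1=O(\delta).
\]
Also $\norm{[W,K_1-K]}_1\le2\norm W_2\norm{K_1-K}_2=O(\delta)$. By (a), the sequence $E([W,K])$ cancels the sum over $k$ above up to $O(\delta)$ in $\ell^1$. This gives \eqref{ex1}. Finally,
\[
\norm{K'-K}_r\le\norm{K'-K_1}_2+\norm\Delta_r+\norm{K_0-K}_1=\norm\Delta_r+O(\delta),
\]
which gives \eqref{ex2}.
\end{proof}

\section{Carpenter's Theorem modulo Hilbert--Schmidt operators}

We first treat summable changes of the diagonal, beginning with an approximate version.

\begin{lem}\label{step}
Let $P$ be a projection that is not split, and let $d\in[0,1]^I$. Suppose that $x=d-E(P)$ lies in $\ell^1$ and has sum $0$. For every $\eps>0$ there is a projection $P'\in P+\Sch_1$ with
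\[
\tr(P'-P)=0,\qquad\norm{d-E(P')}_1<\eps,\qquad\norm{P'-P}_2\le6\norm x_1^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $x\ne0$. Truncate $x$ to a large finite set, and then shrink its positive or its negative part slightly. This gives a finitely supported $x'$ with sum $0$, with $x_i'$ between $0$ and $x_i$, and with $\norm{x-x'}_1<\eps/2$. Let $K$ be the contraction with diagonal $E(P)+x'$ given by Lemma \ref{scale}. The space $\cN=\lspan\{Pe_i,P^\perp e_i:x'_i\ne0\}$ is finite dimensional and reduces both $P$ and $K$, and $K=P$ on $\cN^\perp$. Since $\tr(K-P)=0$, the two traces in the middle of \eqref{gamma} are equal. So each is at most $\frac52\norm x_1$.

Let $k=\dim P\cN$, and choose an orthonormal eigenbasis for $K|_\cN$. Write the $k$ largest eigenvalues as $1-\beta_l$, with eigenvectors $z_l$, and the others as $\alpha_j$, with eigenvectors $w_j$. As $\tr K|_\cN=k$, the sums $\sum_j\alpha_j$ and $\sum_l\beta_l$ have a common value $\theta$. The sum of the $k$ largest eigenvalues is at least the trace of the compression to $P\cN$. Hence
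\[
\theta\le\tr(PK^\perp P)\le\tfrac52\norm x_1 .
\]
If $\theta=0$, then $K$ is a projection and we take $P'=K$.

Let $\theta>0$. From now on $j$ and $l$ run over the indices with $\alpha_j>0$ and $\beta_l>0$. Add to $\cN$ new orthonormal vectors $f_{jl},g_{jl}$ to obtain a space $\cM$, and form the unit vectors
\[
g^j=\sum_l\sqrt{\beta_l/\theta}\,g_{jl},\qquad f^l=\sum_j\sqrt{\alpha_j/\theta}\,f_{jl}.
\]
The planes $\lspan\{w_j,g^j\}$ and $\lspan\{z_l,f^l\}$ are mutually orthogonal. They reduce $\widetilde K=K|_\cN\oplus0\oplus1$, and on their orthogonal complement $\widetilde K$ is a projection. Let $L$ agree with $\widetilde K$ on this complement. On the planes let $L$ be the projection onto the span of
\[
\sqrt{\alpha_j}\,w_j+\sqrt{1-\alpha_j}\,g^j\qquad\text{and}\qquad\sqrt{1-\beta_l}\,z_l+\sqrt{\beta_l}\,f^l,
\]
respectively. Then $L$ is a projection and $L_\cN=K|_\cN$. Moreover,
\[
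\langle Lf_{jl},f_{jl}\rangle=\alpha_j\beta_l/\theta=\langle L^\perp g_{jl},g_{jl}\rangle,\qquad\langle Lf_{jl},g_{jl}\rangle=0 .
\]
The plane of $w_j$ contributes $2\alpha_j-\alpha_j^2$ to $\norm{L-\widetilde K}_2^2$, and similarly for $z_l$. Thus $\norm{L-\widetilde K}_2^2\le4\theta$, and by \eqref{gamma}
\[
\norm{L-(P|_\cN\oplus0\oplus1)}_2\le2\sqrt\theta+\norm{K-P}_2\le(\sqrt{10}+\sqrt5)\norm x_1^{1/2}.
\]
Apply Theorem \ref{exch} to $P$, $\cN$ and $L$ with $r=2$. Since $\sqrt{10}+\sqrt5<6$, we obtain a projection $P'\in P+\Sch_1$ with $\norm{P'-P}_2\le6\norm x_1^{1/2}$ and $\norm{E(P'-P)-x'}_1<\min\{\eps/2,1\}$. The number $\tr(P'-P)$ is an integer by \eqref{index}, and its modulus is less than $1$. So it is $0$.
\end{proof}

\begin{thm}\label{ell1}
Let $P$ be a projection with diagonal $p$, and let $d\in[0,1]^I$. If $d-p\in\ell^1$ and $\sum_i(d_i-p_i)=0$, then there is a projection $Q\in P+\Sch_2$ with diagonal $d$ and $[Q:P]=0$. If $P$ is not split, we can also arrange that $\norm{Q-P}_2\le7\norm{d-p}_1^{1/2}$.
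\end{thm}

\begin{proof}
Suppose that $P$ is split. Then $P-R\in\Sch_2$ for a diagonal projection $R$ with diagonal $\rho$. By \eqref{diagcase}, the sequence $d-\rho$ lies in $\ell^1$ and its sum is the integer $[P:R]$. The sequences $\rho$ and $\mathbf 1_{\{d\ge1/2\}}$ differ in finitely many places, so $a+b<\infty$ and $a-b\in\Z$. Theorem \ref{Kadison}, which holds over both fields by \cite{bj}, gives a projection $Q$ with diagonal $d$. By \eqref{diagcase} again, $Q-R\in\Sch_2$ and $[Q:R]=[P:R]$.

Suppose that $P$ is not split and $d\ne p$. Starting from $P_0=P$, Lemma \ref{step} gives projections $P_n\in P+\Sch_1$ with $\tr(P_n-P)=0$ and
\[
\norm{d-E(P_n)}_1\le7^{-2n}\norm{d-p}_1,\qquad\norm{P_{n+1}-P_n}_2\le6\cdot7^{-n}\norm{d-p}_1^{1/2}.
\]
The lemma applies at each stage because $P_n$ is not split and $d-E(P_n)$ has sum $0$. The limit $Q$ of the $P_n$ has diagonal $d$ and satisfies the stated bound, and $[Q:P]=\lim[P_n:P]=0$.
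\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q\in P+\Sch_2$ be a projection with diagonal $d$. Put
\[
x=E(P^\perp QP^\perp-PQ^\perp P),\qquad W=P^\perp QP-PQP^\perp .
\]
Then $[W,P]=P^\perp QP+PQP^\perp$, so \eqref{dec} holds. By \eqref{corner},
\begin{equation}\label{nec}
\norm x_1\le\norm{Q-P}_2^2,\qquad\norm W_2\le\norm{Q-P}_2,\qquad\sum_ix_i=[Q:P].
\end{equation}
Lemma \ref{dual} now gives \eqref{ineq}, and $\kappa=[Q:P]\in\Z$ if $P$ is recurrent.

Conversely, assume \eqref{ineq} and one of (i) and (ii). By Lemma \ref{dual} there is a decomposition \eqref{dec} in which $m=\sum_ix_i$ is an integer, and in case (ii) this integer is ours to choose. Let $P_1=e^WPe^{-W}$. Then $P_1-P\in\Sch_2$, and $[P_1:P]=0$ by continuity along the path $e^{tW}Pe^{-tW}$. By Lemma \ref{rot},
\begin{equation}\label{rest}
d-E(P_1)=x-E(Y)\in\ell^1,\qquad\sum_i\big(d_i-E(P_1)_i\big)=m .
\end{equation}
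As $0\le d\le1$, this forces $\dim\ker P_1=\sum_i(1-E(P_1)_i)\ge m$ and $\dim\ran P_1\ge-m$. So by adding or removing a subspace of dimension $|m|$ we get a projection $P_2\in P_1+\Sch_1$ with $\tr(P_2-P_1)=m$. Now $d-E(P_2)$ lies in $\ell^1$ and has sum $0$. Theorem \ref{ell1} yields a projection $Q\in P_2+\Sch_2$ with diagonal $d$ and $[Q:P_2]=0$. Hence $Q-P\in\Sch_2$ and $[Q:P]=m$.
\end{proof}

The proof determines the distance from $P$ to the solutions up to absolute constants.

\begin{cor}\label{dist}
Suppose that $\sum_ip_i(1-p_i)=\infty$, and let $d\in[0,1]^I$. Let $\nu$ be the infimum of $\norm x_1^{1/2}+\norm W_2$ over all decompositions \eqref{dec} with $\sum_ix_i=0$. Then the infimum of $\norm{Q-P}_2$ over all projections $Q\in P+\Sch_2$ with diagonal $d$ and $[Q:P]=0$ lies between $\nu/2$ and $12\nu$.
\end{cor}

\begin{proof}
The lower bound follows from \eqref{nec}. For the upper bound take $m=0$ and $P_2=P_1$ above. Then Lemma \ref{rot}, \eqref{rest} and Theorem \ref{ell1} give $\norm{Q-P}_2\le2\norm W_2+7(\norm x_1+2\norm W_2^2)^{1/2}$.
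\end{proof}

\begin{proof}[Proof of Corollary \ref{frames}]
Let $V$ be the isometry $f\mapsto\{\langle f,f_i\rangle\}$, so that $P=VV^*$. Parseval frames $\{g_i\}$ for the same space correspond to isometries $V'$ through $g_i=V'^*e_i$, and $\sum_i\norm{f_i-g_i}^2=\norm{V-V'}_2^2$. By Theorem \ref{main} it is enough to show that a projection $Q$ equals $V'V'^*$ for an isometry $V'\in V+\Sch_2$ if and only if $Q-P\in\Sch_2$ and $[Q:P]=0$.

Either condition gives $Q-P\in\Sch_2$. Then $A=QV$, viewed as a map into $\ran Q$, is Fredholm, and its index is $-[Q:P]$ by \eqref{index}. If $V'$ exists, then $V'^*A=V'^*V\in1+\Sch_2$, so the index is $0$. Conversely, if the index is $0$, then some finite rank perturbation $A'$ of $A$ is invertible onto $\ran Q$. Since $A'-V\in\Sch_2$, we can take $V'=A'(A'^*A')^{-1/2}$.
\end{proof}

\section{Carpenter's Theorem modulo larger Schatten classes}

In this section $2<r\le\infty$. In Lemma \ref{step} every surplus had to be matched with a deficit. Now an unmatched amount can be spread over many dimensions, where it has small norm in $\Sch_{r/2}$.

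\begin{lem}\label{spread}
Let $K$ be a positive contraction that is not split, with $K-K^2\in\Sch_{r/2}$. For every $\eps>0$ there is a positive contraction $K'\in K+\Sch_1$ with $\tr(K'-K)=0$ and
\[
\norm{E(K'-K)}_1<\eps,\qquad\norm{K'-K'^2}_{r/2}<\eps,\qquad\norm{K'-K}_r\le2\norm{K-K^2}_{r/2}^{1/2}+\eps .
\]
\end{lem}

\begin{proof}
We may assume that $K$ is not a projection. It commutes with the compact operator $K-K^2$, so it is diagonalizable. Choose orthonormal eigenvectors $w_1,\dots,w_n$, with $n\ge1$ and eigenvalues $\lambda_j\in(0,1)$, whose span $\cN$ satisfies $\norm{(K-K^2)|_{\cN^\perp}}_{r/2}<\eps/4$. Put $\alpha_j=\min\{\lambda_j,1-\lambda_j\}$.

Fix $N\in\N$, and add new orthonormal vectors $f_{jl},g_{jl}$ for $1\le j\le n$ and $1\le l\le N$. We define $L$ as a direct sum of operators on the spaces $\cM_j=\lspan\{w_j,f_{jl},g_{jl}:1\le l\le N\}$. Suppose that $\lambda_j\le1/2$, and let $g^j=N^{-1/2}\sum_lg_{jl}$. Then $L$ is
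\begin{itemize}
\item the projection onto the span of $\sqrt{\alpha_j}\,w_j+\sqrt{1-\alpha_j}\,g^j$ on the plane $\lspan\{w_j,g^j\}$,
\item the identity on the orthogonal complement of $g^j$ in $\lspan\{g_{jl}\}_l$,
\item multiplication by $\alpha_j/N$ on $\lspan\{f_{jl}\}_l$.
\end{itemize}
If $\lambda_j>1/2$, we define $L^\perp$ on $\cM_j$ by the same rule with the letters $f$ and $g$ interchanged.

In both cases \eqref{balance} holds with the value $\alpha_j/N$, and $L_\cN=K|_\cN$. The operator $\Delta$ of Theorem \ref{exch} is a direct sum of operators $\Delta_j$ on $\cM_j$, and
\[
\norm{\Delta_j}_r^2\le\norm{\Delta_j}_2^2=2\alpha_j-\alpha_j^2+\alpha_j^2/N\le4\lambda_j(1-\lambda_j).
\]
Hence $\norm\Delta_r\le2\norm{K-K^2}_{r/2}^{1/2}$. Also $\norm{L-L^2}_{r/2}\le N^{2/r-1}\norm{\{\alpha_j\}}_{r/2}$. As $r>2$, we can fix $N$ so that this is less than $\eps/4$.

Apply Theorem \ref{exch} with a tolerance $\eta<\min\{\eps/4,\alpha_1/N\}$, and call the resulting operator $K''$. By \eqref{ex1}, the number $c=\tr(K''-K)$ satisfies $|c|<\eta$. Moreover, $K''$ has a unit eigenvector $w$ with eigenvalue $\alpha_1/N$ or $1-\alpha_1/N$. So $K'=K''-c\,w\otimes w$ is a positive contraction with $\tr(K'-K)=0$. Passing from $K''$ to $K'$ increases each of the three norms by at most $|c|$, and the lemma follows from \eqref{ex1}--\eqref{ex3}.
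\end{proof}

\begin{thm}\label{purify}
Let $K$ be a positive contraction that is not split, with $K-K^2\in\Sch_{r/2}$. Then there is a projection $Q\in K+\Sch_r$ with $E(Q)=E(K)$.
\end{thm}

\begin{proof}
Let $K_0=K$, and obtain $K_n$ from $K_{n-1}$ by Lemma \ref{spread} with $\eps=4^{-n}$. No $K_n$ is split, since $K_n-K\in\Sch_1$. For $n\ge1$ we have $\norm{K_{n+1}-K_n}_r\le2^{1-n}+4^{-n-1}$. Thus $K_n$ converges to an operator $P\in K+\Sch_r$, which is a projection because $K_n-K_n^2\to0$. The series $E(P-K)=\sum_nE(K_{n+1}-K_n)$ converges in $\ell^1$, and each of its terms is a sequence with sum $0$. Theorem \ref{ell1} gives a projection $Q\in P+\Sch_2$ with diagonal $E(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
(i) Necessity is clear, since a projection can serve as $K$. Conversely, let $K$ be as in the statement. If $K$ were split by a diagonal projection $R$, then $P-R$ would be compact with $[P,R]\in\Sch_r$. By Lemma \ref{comm} this contradicts the hypothesis on $P$. So Theorem \ref{purify} applies to $K$.

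If \eqref{ineq} holds, take a decomposition \eqref{dec} and let $P_1=e^WPe^{-W}$. Then $d-E(P_1)\in\ell^1$ by Lemma \ref{rot}. Lemma \ref{scale} gives a positive contraction $K\in P_1+\Sch_2$ with diagonal $d$ and $K-K^2\in\Sch_1$.

(ii) We may assume that $P=R$. Let $Q\in R+\Sch_r$ be a projection with diagonal $d$. By \eqref{corner}, $|d-\rho|=E((Q-R)^2)\in\ell^{r/2}$. We have $a'=\norm{QR^\perp}_2^2$ and $b'=\norm{Q^\perp R}_2^2$. If one of these is finite, then $[Q,R]\in\Sch_2$, so $Q-R\in\Sch_2$ by Lemma \ref{comm}. In that case \eqref{diagcase} shows that both are finite and that $a'-b'=[Q:R]\in\Z$.

For the converse, the case $a',b'<\infty$ is contained in Theorem \ref{main}. Let $a'=b'=\infty$ and $d-\rho\in\ell^{r/2}$. Put $t_k=1/(k+1)$ for $k\in\N$. Since $d-\rho\in c_0$, there are pairwise disjoint finite sets
\[
A_k\subset\{i:\rho_i=0,\ d_i\le1/2\},\qquad B_k\subset\{i:\rho_i=1,\ d_i\ge1/2\}
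\]
with $\sum_{i\in A_k}d_i\ge t_k$ and $\sum_{i\in B_k}(1-d_i)\ge t_k$. Choose unit vectors $v_k\in\ell^2(A_k)$ and $u_k\in\ell^2(B_k)$ with $t_k|v_k|^2\le d$ and $t_k|u_k|^2\le1-d$. Let $Q_1$ be the projection obtained from $R$ by replacing each $u_k$ in its range with $\sqrt{1-t_k}\,u_k+\sqrt{t_k}\,v_k$. Then $Q_1-R\in\Sch_r$ because $\{t_k\}\in\ell^{r/2}$, while $[Q_1,R]\notin\Sch_2$ because $\sum_kt_k(1-t_k)=\infty$. Define
\[
K=d+\tfrac12\big(Q_1-E(Q_1)\big).
\]
On the coordinates in $\bigcup_k(A_k\cup B_k)$ this is the average of $Q_1$ and the sequence $2d-E(Q_1)$, which takes values in $[0,1]$ there. On the other coordinates it equals $d$. So $K$ is a positive contraction with diagonal $d$.

The operator $K-R$ is the sum of $\frac12(Q_1-R)$ and a sequence in $\ell^{r/2}$. Hence $R^\perp KR^\perp$ and $RK^\perp R$ belong to $\Sch_{r/2}$, and \eqref{corner} gives $K-R\in\Sch_r$ and $K-K^2\in\Sch_{r/2}$. Any diagonal projection in $K+\Sch_\infty$ differs from $R$ by an operator of finite rank, and $[K,R]=\frac12[Q_1,R]\notin\Sch_2$. Thus $K$ is not split, and Theorem \ref{purify} completes the proof.
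\end{proof}

\begin{cor}
Let $P$ be a projection whose diagonal satisfies $\inf_ip_i(1-p_i)>0$. A sequence $d\in[0,1]^I$ is the diagonal of a projection in $P+\Sch_\infty$ if and only if $d-p\in c_0$.
\end{cor}

\begin{proof}
Necessity is clear. If $d-p\in c_0$, then $G-1$ and $1-T^2$ in \eqref{Kdef} are compact, and so are $K-P$ and $K-K^2$. Apply Theorem \ref{large}(i).
\end{proof}

\section{Shift-invariant projections and a problem}

Let $\Omega\subset\T^n$ have measure $0<|\Omega|<1$. Let $P_\Omega$ be the projection of the complex space $\ell^2(\Z^n)$ onto the sequences whose Fourier transform is supported in $\Omega$. It is the Gram matrix of the Parseval frame of exponentials in $L^2(\Omega)$, and its diagonal is the constant $|\Omega|$. Put $\omega(\xi)=|\Omega\,\triangle\,(\Omega+\xi)|$. By \eqref{energy} and Parseval's identity,
\[
\norm{[P_\Omega,h]}_2^2=\int_{\T^n}|\hat h(\xi)|^2\omega(\xi)\,d\xi .
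\]
By the proof of Lemma \ref{dual} and translation invariance, $P_\Omega$ is transient if and only if $h_0=\int\hat h$ is bounded by a constant times $\norm{[P_\Omega,h]}_2$. This is equivalent to
\[
\int_{\T^n}\frac{d\xi}{\omega(\xi)}<\infty,
\]
which is the classical Fourier criterion for random walks. One direction is the Cauchy--Schwarz inequality. For the other, let $\hat h$ approximate the continuous even function $1/(\omega+\eps)$ uniformly, and let $\eps\to0$.

\begin{ex}
Let $\Omega=[0,1/2]^n$. Then $\omega(\xi)$ is comparable to the distance from $\xi$ to $0$. So $P_\Omega$ is recurrent for $n=1$ and transient for $n\ge2$. Suppose that $d\in[0,1]^{\Z^n}$ and $d-2^{-n}\in\ell^1$, so that \eqref{ineq} holds. For $n\ge2$, the sequence $d$ is always the diagonal of a projection in $P_\Omega+\Sch_2$. For $n=1$, this is so if and only if $\sum_k(d_k-1/2)\in\Z$.

For instance, let $n=1$, $d_0=3/4$, and $d_k=1/2$ for $k\ne0$. Here $a+b=\infty$, so Theorem \ref{Kadison} shows no obstruction. By Theorem \ref{large}, $d$ is the diagonal of a projection in $P_\Omega+\Sch_r$ for each $r>2$. By Theorem \ref{main}, it is not the diagonal of any projection in $P_\Omega+\Sch_2$.
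\end{ex}

Our results leave the classes $\Sch_r$ with $r<2$ untreated. There the iteration in Section 4 breaks down, because Lemma \ref{step} controls only the Hilbert--Schmidt norm. A new necessary condition also appears: if $d$ vanishes on a set $Z\subset I$, then $P\mathbf 1_Z$ must belong to $\Sch_r$. For $r<2$ this does not follow from the summability of $p$ on $Z$.

\begin{problem}
Let $P$ be a projection and let $1\le r<2$. Which sequences are diagonals of projections in $P+\Sch_r$?
\end{problem}

\end{document}
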